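# Intermittency in a catalytic random medium: sharp thresholds and the critical dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic Anderson model on $\mathbb Z^d$ driven by a Poisson field of independent random walks, in the regime where the moment Lyapunov exponents $\lambda_p$ are finite. For $d=3,4$ we prove intermittency for every diffusion constant $\kappa$. For $d\ge5$ we prove that $\lambda_p>\lambda_{p-1}$ exactly when $\kappa<\kappa_p$, with finite and strictly increasing thresholds $\kappa_p$. This proves both conjectures of Gärtner and den Hollander. It also shows that a sharper conjecture of Gärtner, den Hollander and Maillard is true for $d\ge5$ and false for $d=4$.

## 1. Introduction and results

Let $u$ solve
$$\partial_tu=\kappa\Delta u+\xi u,\qquad u(\cdot,0)\equiv1,$$
on $\mathbb Z^d$, where $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$. Here $\xi(x,t)$ is $\gamma$ times the number of particles at $x$ at time $t$ in a system of independent random walks with generator $\rho\Delta$, started from a Poisson field of intensity $\nu$. The parameters $\gamma,\rho,\nu>0$ are fixed. With $\langle\cdot\rangle$ denoting the average over $\xi$, let
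$$\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\langle u(0,t)^p\rangle-\nu\gamma,\qquad p\in\mathbb N.$$
When $\lambda_p<\infty$, the system is called *$p$-intermittent* if $\lambda_p>\lambda_{p-1}$.

Write $\oint dk=(2\pi)^{-d}\int_{[-\pi,\pi)^d}dk$, and let
$$\varphi(k)=2\sum_{j=1}^d(1-\cos k_j),\qquad q_t(x)=\oint e^{-t\varphi(k)}e^{ik\cdot x}\,dk .$$
Thus $q_t$ is the heat kernel of $\Delta$. Put
$$G=\int_0^\infty q_t(0)\,dt,\qquad G^*=\int_0^\infty t\,q_t(0)\,dt,\qquad g=\nu\gamma^2,\qquad \alpha_p=\frac{p\gamma G}{\rho}.$$
Note that $G^*=\oint\varphi^{-2}\,dk$ is finite exactly when $d\ge5$.

### Previous results

Gärtner and den Hollander [GH, Theorems 1.4 and 1.5] proved that $\lambda_p$ exists, and that it is finite exactly when $d\ge3$ and $\alpha_p<1$. In that case $\lambda_p$ is continuous, convex and strictly decreasing on $[0,\infty)$, and
$$\lambda_p(0)=\frac{\nu\gamma\,\alpha_p}{1-\alpha_p},\qquad \lim_{\kappa\to\infty}\kappa\lambda_p(\kappa)=gG+\mathbf 1_{\{d=3\}}\Big(\frac{gp}{\rho}\Big)^2\mathcal P, \tag{1}$$
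where $\mathcal P>0$ is the polaron variational constant. This gives intermittency for small $\kappa$, and for large $\kappa$ when $d=3$. Three conjectures concern the remaining cases.

- **(A)** [GH, Conjecture 1.7] For $d=3$ the system is $p$-intermittent for all $\kappa$.
- **(B)** [GH, Conjecture 1.8] There is $d_0\ge4$ such that, for $d\ge d_0$, one has $\lambda_p=\lambda_{p-1}$ for large $\kappa$.
- **(C)** [GHM1, Section 2.3] For every $d\ge4$ there are finite thresholds $0<\kappa_2<\kappa_3<\cdots$ such that the system is $p$-intermittent exactly when $\kappa<\kappa_p$.

All three are understood for those $p$ with $\lambda_p<\infty$. To my knowledge they have remained open; see also the overview in [GHM2, Section 1.3]. Thresholds are known for the simpler white-noise potential [CM, GrH], for which [GrH] proves $\kappa_p<\kappa_{p+1}$ when $d$ is large depending on $p$.

### New results

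**Theorem 1.** *Let $d\ge3$, $p\ge2$ and $\alpha_p<1$.*

**(a)** *The function $\kappa\mapsto\lambda_p(\kappa)-\lambda_1(\kappa)$ is nonincreasing. There is $\kappa_p\in(0,\infty]$ such that*
$$\lambda_p>\lambda_{p-1}\ \text{ for }0\le\kappa<\kappa_p,\qquad \lambda_p=\dots=\lambda_1\ \text{ for }\kappa\ge\kappa_p .$$

**(b)** *If $d=3$ or $d=4$, then $\kappa_p=\infty$.*

**(c)** *If $d\ge5$, then, with $c_d>0$ depending only on $d$,*
$$c_d\,\frac g\rho\le\kappa_p\le\frac{p^2G^*}{(1-\alpha_p)^2}\,\frac g\rho .$$
*If $\kappa$ exceeds the right-hand side, then $\sup_t\langle u(0,t)^p\rangle/\langle u(0,t)\rangle^p<\infty$.*

**(d)** *If $d\ge5$ and $\alpha_{p+1}<1$, then $\kappa_p<\kappa_{p+1}$.*

So (A) holds, (B) holds with optimal value $d_0=5$, and (C) holds if and only if $d\ge5$.

In dimension four the gap between successive exponents is positive but smaller than every power of $1/\kappa$. No refinement of (1) by further powers of $1/\kappa$ could detect it.

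**Theorem 2.** *Let $d=4$, $p\ge2$ and $\alpha_p<1$. There is $c>0$ such that, as $\kappa\to\infty$,*
$$\exp\Big[-\Big(\frac{8\pi^2}{\nu\gamma^2}+o(1)\Big)\kappa^2\Big]\le\lambda_p-\lambda_{p-1}\le\lambda_p-\lambda_1\le e^{-c\kappa}.$$

These two bounds do not match, and I do not determine the exact order of the gap.

### Method

After averaging over $\xi$, two random walks at distance $R$ attract each other with strength $R^{2-d}$. Keeping them at that distance costs $D/R^2$ per unit time, where $D$ is an effective diffusion constant. For $d=4$ the two terms have the same order. We show that the self-attraction of each walk then drives $D$ to zero on large scales, so the attraction always wins.

Several tools are adapted from other settings. Expansions in point processes of time intervals, their renewal structure, and their comparison with Poisson processes were developed for the Fröhlich polaron [MV, BP, Po, BMSV]. Lemmas 3 and 4 are inspired by the duality between height functions and XY models; see [EL]. Proposition 8 is a version of Khas'minskii's lemma with memory.

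From now on $d\ge3$, $p\ge2$ and $\alpha_p<1$. The case $\kappa=0$ is covered by (1) and continuity, so we take $\kappa>0$.

## 2. Expansion in chains

Put $\Lambda_p=p(\lambda_p-\lambda_1)$. By Hölder's inequality, $\lambda_p$ is nondecreasing in $p$ and $\Lambda_p$ is convex in $p$. Since $\Lambda_1=0$, we get $0\le\Lambda_{p-1}\le\frac{p-2}{p-1}\Lambda_p$. Hence
$$\frac{\lambda_p-\lambda_1}{(p-1)^2}\le\lambda_p-\lambda_{p-1}\le\lambda_p-\lambda_1. \tag{2}$$

Let $X=(X_1,\dots,X_p)$ be independent walks with generator $\kappa\Delta$, started from $x\in(\mathbb Z^d)^p$ under $\mathbb P_x$. The following definitions apply to any number of walks.

- A *point* is a pair $(i,t)$ of a label and a time.
- An *edge* $e$ joins points $(j_e,s_e)$ and $(i_e,t_e)$ with $s_e<t_e$, and has a *resistance* $r_e>0$. Its weight is $q_{r_e}(X_{i_e}(t_e)-X_{j_e}(s_e))$.
- A *chain* $c$ is a sequence of $n\ge2$ points with increasing times. Consecutive points are joined by edges of resistance $r_e=\rho(t_e-s_e)$. The weight $w_c$ is the product of the edge weights.
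- A chain is *pure* if all its labels agree, and *mixed* otherwise. A *bond* is a chain with $n=2$.

Let $m$ be the measure on chains which, on $n$-point chains, is $\nu\gamma^n$ times counting measure on labels times Lebesgue measure on times. On bonds with given labels it is $g\,ds\,dt$. The chains in a bounded time interval $J$ have finite $m$-measure. Define
$$F_J=\int_{c\subset J}w_c\,m(dc),$$
and let $F^0_J=\sum_iF_J(X_i)$ be the contribution of the pure chains. The Feynman–Kac formula [GH, Proposition 2.1], with the integral equation [GH, (2.16)] iterated, reads
$$Z_p(T):=e^{-p\nu\gamma T}\langle u(0,T)^p\rangle=\mathbb E_0\,e^{F_{[0,T]}} .$$

**Elementary bounds.** Since $q_t(x)\le q_t(0)$, integrating out the first or last point of a chain gives a factor at most $\alpha_p$. Put $b=g/(1-\alpha_p)^2$. For any measurable set $\mathcal E$ of pairs of points, it follows that
$$\int_{c\text{ has an edge in }\mathcal E}w_c\,m(dc)\le b\sum_{i,j}\iint_{((j,s),(i,t))\in\mathcal E}q_{\rho(t-s)}(X_i(t)-X_j(s))\,ds\,dt. \tag{3}$$
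In particular, the chains ending in a given time interval of length $T$ have total weight at most $bp^2GT/\rho$. If $d\ge5$, the chains straddling a given time have total weight at most
$$\log K:=bp^2G^*/\rho^2. \tag{4}$$

The functional $F_J$ is superadditive in $J$, and for one walk it depends only on the increments in $J$. So $Z_1$ is supermultiplicative, and for $d\ge5$ the function $KZ_1$ is submultiplicative. Therefore
$$Z_1(T)\le e^{\lambda_1T},\qquad\text{and}\qquad Z_1(T)\ge K^{-1}e^{\lambda_1T}\ \text{ if }d\ge5. \tag{5}$$

We write $F=F_{[0,T]}$ when $T$ is clear. For two paths $Y,Y'$ put
$$I(Y,Y')=\int_0^T\!\!\int_0^Tq_{\rho|t-s|}(Y(t)-Y'(s))\,ds\,dt .$$
The bonds joining $Y$ and $Y'$ have total weight $gI(Y,Y')$. Hence, for any family $X'$ of further paths, possibly empty,
$$F(X',Y,Y')+F(X')\ge F(X',Y)+F(X',Y')+gI(Y,Y'). \tag{6}$$

**Configurations.** For a finite family $\Gamma$ of edges in $[0,T]$, let $W(\Gamma)>0$ be the $\mathbb E_0$-expectation of the product of their weights. Fourier inversion gives
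$$W(\Gamma)=\oint\exp\Big[-\sum_er_e\varphi(k_e)-\kappa\sum_i\int_0^T\varphi(\pi_i(v))\,dv\Big]\prod_edk_e, \tag{7}$$
where
$$\pi_i(v)=\sum_ek_e\big(\mathbf 1_{\{i_e=i,\ v<t_e\}}-\mathbf 1_{\{j_e=i,\ v<s_e\}}\big).$$
Starting the walks from $x$ instead of $0$ only inserts a factor of modulus one in (7). Thus
$$\mathbb E_x\,e^{F}\le Z_p(T). \tag{8}$$

A *configuration* $\omega$ is a finite set of chains. We use the same symbol for the family of all its edges, and write $+$ for unions. With $d\omega=\sum_{n\ge0}m^{\otimes n}/n!$, we have
$$e^F=\int\prod_{c\in\omega}w_c\,d\omega,\qquad Z_p(T)=\int W(\omega)\,d\omega .$$

We use two classical inequalities.

**Ginibre's inequality** [Gi]. Consider a probability measure on $(\mathbb R/2\pi\mathbb Z)^N$ with density proportional to $\exp\sum_nJ_n\cos(n\cdot k)$, where the sum is over finitely many $n\in\mathbb Z^N$ and $J_n\ge0$. Then $\operatorname{Cov}(\cos(n\cdot k),\cos(n'\cdot k))\ge0$ for all $n,n'\in\mathbb Z^N$.

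**Preston's inequality** (see [GK]). Let $f,f'$ be positive probability densities with respect to $d\omega$, built from a finite diffuse measure $m$. Suppose that
$$\frac{f(\omega+c)}{f(\omega)}\ge\frac{f'(\omega'+c)}{f'(\omega')}\qquad\text{whenever }\omega'\subset\omega\text{ and }c\notin\omega.$$
Then $\int\Phi f\,d\omega\ge\int\Phi f'\,d\omega$ for every bounded increasing $\Phi$.

## 3. Monotonicity in $\kappa$

**Lemma 3.** *The ratio $W(\Gamma+e)/W(\Gamma)$ is nondecreasing in $\Gamma$ and nonincreasing in $\kappa$.*

*Proof.* Each $\pi_i$ is a step function of $v$ whose values are integer combinations of the $k_e$. So Ginibre's inequality applies to (7). Mixed derivatives of $\log W$ are sums of covariances of cosines with nonnegative coefficients. Hence
$$\partial_{r_e}\partial_\kappa\log W(\Gamma+e)\ge0,\qquad \partial_{r_e}\partial_{r_f}\log W(\Gamma+e)\ge0\quad(f\in\Gamma).$$
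Let $e^R$ be $e$ with its resistance replaced by $R>r_e$. Then $W(\Gamma+e)/W(\Gamma+e^R)$ is nonincreasing in $\kappa$ and in each $r_f$.

We have $q_R(x)/q_R(0)\le1$, and this ratio tends to $1$ as $R\to\infty$. Dominated convergence gives $W(\Gamma+e^R)/q_R(0)\to W(\Gamma)$. So $W(\Gamma+e)/W(\Gamma)$ is nonincreasing in $\kappa$ and in each $r_f$. By the same limit, sending $r_f\to\infty$ in this ratio deletes $f$. ∎

**Proof of Theorem 1(a).** Let $\mu_\kappa(d\omega)=Z_1(T)^{-p}W(\omega)\,d\omega$, a probability measure on configurations of pure chains in $[0,T]$. Then
$$\frac{Z_p(T)}{Z_1(T)^p}=\int\Phi_\kappa\,d\mu_\kappa,\qquad \Phi_\kappa(\omega)=\int\frac{W(\omega+\omega')}{W(\omega)}\,d\omega',$$
where $\omega'$ runs over configurations of mixed chains.

Apply Lemma 3 one edge at a time. It shows that the bounded function $\Phi_\kappa$ is nondecreasing in $\omega$ and nonincreasing in $\kappa$. It also verifies Preston's condition for $\mu_\kappa$ and $\mu_{\kappa'}$ when $\kappa<\kappa'$. Thus
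$$\int\Phi_\kappa\,d\mu_\kappa\ge\int\Phi_{\kappa'}\,d\mu_\kappa\ge\int\Phi_{\kappa'}\,d\mu_{\kappa'} .$$
Letting $T\to\infty$ shows that $\Lambda_p$ is nonincreasing in $\kappa$. It is continuous, and positive at $0$ by (1). Hence $\{\Lambda_p>0\}=[0,\kappa_p)$ for some $\kappa_p\in(0,\infty]$. Now use (2). ∎

Since $\lambda_p\ge\lambda_2$, we have $\kappa_p\ge\kappa_2$. For lower bounds it therefore suffices to study $\Lambda_2$.

## 4. Lower bounds

In this section all edges and configurations refer to a single walk $X$.

### 4.1 Effective resistance

View $[0,T]$ as a wire with resistance $\kappa$ per unit length. Attach each $e\in\Gamma$ between $s_e$ and $t_e$, with resistance $r_e$. Let $R_\Gamma(s,t)$ be the effective resistance in this network. It satisfies the triangle inequality, is nonincreasing in $\Gamma$, and is at most $\kappa|t-s|$.

Let $\mathbb P_\Gamma$ be $\mathbb P_0$ weighted by the product of the edge weights and normalized. Put
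$$\psi(r)=\oint e^{-r|k|^2}dk .$$
This function is decreasing and convex, and $\psi(r)\sim(4\pi r)^{-d/2}$ as $r\to\infty$.

**Lemma 4.** *For $s<t$ and $y\in\mathbb R^d$,*
$$\mathbb E_\Gamma\,e^{iy\cdot(X(t)-X(s))}\ge e^{-R_\Gamma(s,t)|y|^2}.$$
*Consequently, $W(\Gamma+e)/W(\Gamma)\ge\psi\big(r_e+R_\Gamma(s_e,t_e)\big)$.*

*Proof.* Take the unit current flow from $s$ to $t$. Let $\theta_e$ be its value on $e$ and $\theta(v)$ its value on the wire, both oriented forward in time. For almost every $v$,
$$\theta(v)+\sum_e\theta_e\mathbf 1_{(s_e,t_e)}(v)=\mathbf 1_{(s,t)}(v).$$
The energy of the flow is $\sum_er_e\theta_e^2+\kappa\int_0^T\theta(v)^2dv=R_\Gamma(s,t)$.

The quantity $W(\Gamma)\,\mathbb E_\Gamma e^{iy\cdot(X(t)-X(s))}$ is given by (7), with $\pi(v)=\sum_ek_e\mathbf 1_{(s_e,t_e)}(v)$ replaced by $\pi(v)+y\mathbf 1_{(s,t)}(v)$. After the shift $k_e\mapsto k_e-\theta_ey$, it equals
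$$\oint\exp\Big[-\sum_er_e\varphi(k_e-\theta_ey)-\kappa\int_0^T\varphi(\pi(v)+\theta(v)y)\,dv\Big]\prod_edk_e .$$
This is even in $y$, as the substitution $k\mapsto-k$ shows. Average the integrands for $y$ and $-y$, and apply the arithmetic–geometric mean inequality together with
$$\tfrac12\big(\varphi(k+a)+\varphi(k-a)\big)\le\varphi(k)+|a|^2.$$
The result is at least $W(\Gamma)e^{-R_\Gamma(s,t)|y|^2}$.

For the second claim, write
$$\frac{W(\Gamma+e)}{W(\Gamma)}=\oint e^{-r_e\varphi(k)}\,\mathbb E_\Gamma e^{ik\cdot(X(t_e)-X(s_e))}\,dk$$
and use $\varphi(k)\le|k|^2$. ∎

For a finite family $H$ of edges in $[0,T]$, with arbitrary resistances, let $\mu^H$ be the probability measure proportional to $W(\omega+H)\,d\omega$. Conditional expectations under $\mu^H$ are defined everywhere by this positive density. Let $\omega_\ell$ be the set of bonds $e$ of $\omega$ whose length $|e|=t_e-s_e$ is at most $\ell$.

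**Definition.** A pair $(D,\ell)$ with $D>0$ and $\ell\ge0$ is *admissible* if
$$\mu^H\big[R_{\omega_\ell}(s,t)\,\big|\,\omega\setminus\omega_\ell\big]\le D\,(t-s+\ell)$$
for all $T$, all $H$, all $0\le s\le t\le T$, and all values of $\omega\setminus\omega_\ell$.

The pair $(\kappa,\ell)$ is admissible for every $\ell$. Increasing $D$ preserves admissibility.

### 4.2 Confining two walks

**Lemma 5.** *There are $c_1,C_1>0$, depending only on $d$, with the following property. If $(D,\ell)$ is admissible and $L\ge\max(\ell,1/D)$, then*
$$\Lambda_2\ge c_1\frac g\rho\,(DL)^{1-d/2}-\frac{C_1}L .$$

*Proof.* Put $r=2DL$ and $T=NL$ with $N\in\mathbb N$. For $0\le j\le N$, let $H_j$ consist of edges of resistance $r$ from time $0$ to each of the times $L,2L,\dots,jL$. Let $\mathbb P^j$ be the path law proportional to
$$e^F\prod_{i=1}^jq_r(X(iL))\,d\mathbb P_0 .$$
It is the $\mu^{H_j}$-mixture of the laws $\mathbb P_{\omega+H_j}$.

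For $t\le\min(j+1,N)L$, choose $0\le i\le j$ with $0\le t-iL\le L$. Then
$$R_{\omega+H_j}(0,t)\le r+R_{\omega_\ell}(iL,t),$$
and the right-hand side has mean at most $2r$. Lemma 4 and Jensen's inequality give
$$\mathbb E^je^{ik\cdot X(t)}\ge e^{-2r|k|^2}. \tag{9}$$
In particular, for $j<N$,
$$\mathbb E^jq_r\big(X((j+1)L)\big)\ge\psi(3r)\ge c_0\,q_r(0),$$
where $c_0\in(0,1)$ depends only on $d$. Let $\chi(X)=\prod_{i=1}^N\big(q_r(X(iL))/q_r(0)\big)\le1$. Multiplying the last inequalities over $j$ gives $\mathbb E_0[e^F\chi]\ge c_0^NZ_1(T)$.

Insert $\chi(X_1)\chi(X_2)$ in the formula for $Z_2(T)$. By (6) and Jensen's inequality,
$$Z_2(T)\ge c_0^{2N}Z_1(T)^2\exp\big[g\,(\mathbb E^N\otimes\mathbb E^N)\,I(X_1,X_2)\big].$$
By (9) and Fourier inversion, the last expectation is at least $\int_0^T\!\int_0^T\psi(\rho|t-s|+4r)\,ds\,dt$. Letting $N\to\infty$ yields
$$\Lambda_2\ge\frac{2g}\rho\int_{4r}^\infty\psi(v)\,dv-\frac{2\log(1/c_0)}L ,$$
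which implies the claim. ∎

Apply Lemma 5 with $(D,\ell)=(\kappa,0)$. For $d=3$, a large $L$ gives $\Lambda_2>0$. **This proves Theorem 1(b) for $d=3$.** For any $d$, the choice $L=1/\kappa$ gives $\Lambda_2\ge c_1g/\rho-C_1\kappa$. **This proves the lower bound in Theorem 1(c).**

### 4.3 Dimension four

For $d=4$, Lemma 5 gives $\Lambda_2>0$ once we have an admissible pair with small $D$. The next lemma produces one.

**Lemma 6.** *Let $d=4$ and $0<\varepsilon<1/4$. Choose $\ell_0>0$ so that $\psi(r)\ge(1-\varepsilon)(4\pi r)^{-2}$ for $r\ge\rho\ell_0$. If $(D,\ell)$ is admissible and $\ell\ge\ell_0$, then so is $(D',\ell')$, where*
$$D'=D-\varepsilon(1-3\varepsilon)\frac{D^2}{D+\rho},\qquad \ell'=a\,e^{\varepsilon/\beta},$$
$$a=\frac{2(D+\rho)}{\varepsilon D}\,\ell,\qquad\beta=\min\Big\{\varepsilon,\ \frac{(1-\varepsilon)^2g}{16\pi^2(D+\rho)^2}\Big\}.$$

*Proof.* Fix $T,H,s,t$. Write $\omega=\omega_\ell+\eta+\zeta$, where $\eta$ is the set of bonds with length in $(a,\ell']$ and $\zeta$ is the rest.

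*Step 1: $\eta$ dominates a Poisson process.* Let $f$ be the conditional density of $\eta$ given $\zeta$. Let $e$ be a bond of length $\tau\in(a,\ell']$. By Lemma 4, Jensen's inequality and admissibility,
$$\frac{f(\eta+e)}{f(\eta)}=\mu^H\Big[\frac{W(\omega+H+e)}{W(\omega+H)}\,\Big|\,\eta,\zeta\Big]\ge\psi\big(\rho\tau+D(\tau+\ell)\big)\ge\frac\beta{g\tau^2}.$$
The last step uses $\ell\le\varepsilon\tau/2$ and $(1+\varepsilon/2)^{-2}\ge1-\varepsilon$. By Preston's inequality, given $\zeta$, the process $\eta$ dominates the Poisson process $\Pi$ of intensity $\beta|e|^{-2}ds_e\,dt_e$ on the bonds in $[0,T]$ with length in $(a,\ell']$.

*Step 2: a disjoint family of bonds.* Let $V(\eta)$ be the largest total length of a subfamily of $\eta$ whose time intervals are disjoint and lie in $[s,t]$. This is a bounded increasing function of $\eta$.

The mean number of longer bonds of $\Pi$ whose intervals meet that of a given bond of length $\tau\in(a,\ell']$ is at most
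$$\int_\tau^{\ell'}\beta\,\frac{\tau+v}{v^2}\,dv\le\beta+\beta\log\frac{\ell'}a\le2\varepsilon .$$
The bonds in $[s,t]$ that meet no longer bond are almost surely disjoint. Step 1 and Mecke's formula therefore give
$$\mu^H[V(\eta)\mid\zeta]\ge(1-2\varepsilon)\int_a^{\ell'}(t-s-\tau)_+\frac\beta\tau\,d\tau\ge\varepsilon(1-2\varepsilon)(t-s-\ell')_+ . \tag{10}$$

*Step 3: the gain in resistance.* Condition on $(\eta,\zeta)$. Take a family of $n$ bonds attaining $V(\eta)$, and apply the triangle inequality along these bonds and the $n+1$ gaps they leave in $[s,t]$.

By admissibility, a gap of length $v$ has mean resistance at most $D(v+\ell)$. A chosen bond of length $\tau$ is in parallel with the network of $\omega_\ell$. The map $x\mapsto x\rho\tau/(x+\rho\tau)$ is increasing, concave and $1$-Lipschitz. So the mean resistance between the ends of this bond is at most $D\rho\tau/(D+\rho)+D\ell$. Summing,
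$$\mu^H[R_{\omega_{\ell'}}(s,t)\mid\eta,\zeta]\le D(t-s+\ell)+2nD\ell-\frac{D^2}{D+\rho}V(\eta).$$
Since $n\le V(\eta)/a$, the middle term is at most $\varepsilon D^2V(\eta)/(D+\rho)$. By (10),
$$\begin{aligned}\mu^H[R_{\omega_{\ell'}}(s,t)\mid\zeta]&\le D(t-s+\ell)-(D-D')(t-s-\ell')_+\\&\le D'(t-s)+D\ell+(D-D')\ell' .\end{aligned}$$
We have $\ell\le\varepsilon\ell'$ and $D-D'\le\varepsilon D$. So the last two terms sum to at most $2\varepsilon D\ell'\le D'\ell'$. Since $\omega\setminus\omega_{\ell'}$ is a function of $\zeta$, the pair $(D',\ell')$ is admissible. ∎

**Proof of Theorem 1(b) for $d=4$.** Iterate Lemma 6 from $(D_0,\ell_0)=(\kappa,\ell_0)$ to get admissible pairs $(D_j,\ell_j)$. The recursion for $D_j$ has no positive fixed point, so $D_j\downarrow0$.

Define $D_*$ by $c_1g/(\rho D_*)=C_1+1$, and let $n$ be the first index with $D_n\le D_*$. Then $(D_*,\ell_n)$ is admissible, and Lemma 5 gives
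$$\Lambda_2\ge\frac1{\max(\ell_n,1/D_*)}>0. \tag{11}$$
∎

**Proof of the lower bound in Theorem 2.** Keep $\varepsilon$ fixed and let $\kappa\to\infty$. The implied constants below do not depend on $\kappa$ or $j$.

For $j<n$ we have $D_j>D_*$. So $D_j$ decreases geometrically and $n=O(\log\kappa)$. Also,
$$\log\frac{\ell_{j+1}}{\ell_j}\le O(1)+\frac{16\pi^2}{(1-\varepsilon)^2g}\,\varepsilon(D_j+\rho)^2 .$$
Using $D_{j+1}\ge(1-\varepsilon)D_j$, we get
$$\varepsilon(1-3\varepsilon)(D_j+\rho)^2=(D_j-D_{j+1})\frac{(D_j+\rho)^3}{D_j^2}\le\frac{D_j^2-D_{j+1}^2}{2-\varepsilon}+O(D_j-D_{j+1}).$$
Summing over $j<n$,
$$\log\ell_n\le\frac{16\pi^2\kappa^2}{(1-\varepsilon)^2(1-3\varepsilon)(2-\varepsilon)\,g}+O(\kappa).$$
Since $\varepsilon$ is arbitrary, the bound follows from (11), (2) and $\lambda_p\ge\lambda_2$. ∎

## 5. Upper bounds

For one walk, put
$$z_t(x)=e^{-\lambda_1t}\,\mathbb E_0\big[e^{F_{[0,t]}};X(t)=x\big].$$
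This function is symmetric, and its total mass is at most $1$ by (5). Let $\hat z_t$ be its Fourier transform.

**Lemma 7.** *For $\varepsilon\ge0$ and $k\in[-\pi,\pi)^d\setminus\{0\}$,*
$$\int_0^\infty e^{-\varepsilon t}|\hat z_t(k)|\,dt\le\frac1{\varepsilon+\kappa\varphi(k)} .$$

*Proof.* The *span* of a chain is the interval between its first and last times. Call a nonempty configuration $\mathcal C$ a *cluster* if the union of its spans is an interval, and let $|\mathcal C|$ be the length of that interval. By invariance under time shifts, $d\omega$ restricted to clusters is the product of Lebesgue measure for the starting time and a measure $\sigma$ on clusters starting at $0$. Put
$$\hat\sigma(\lambda)=\int e^{-\lambda|\mathcal C|}\,W(\mathcal C)\,\sigma(d\mathcal C).$$

A configuration $\omega$ in $[0,t]$ splits uniquely into clusters $\mathcal C_1,\dots,\mathcal C_n$ with disjoint intervals, and $n+1$ gaps. The weight of a cluster depends only on the increments of $X$ in its interval. If the gaps have total length $v$, independence of increments gives
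$$\Big|\mathbb E_0\Big[e^{ik\cdot X(t)}\prod_{c\in\omega}w_c\Big]\Big|\le e^{-\kappa\varphi(k)v}\prod_{j=1}^nW(\mathcal C_j),$$
with equality at $k=0$. Integrating over the clusters and the gap lengths, we get for $\lambda\ge\lambda_1$
$$\int_0^\infty e^{-(\lambda-\lambda_1)t}|\hat z_t(k)|\,dt\le\sum_{n\ge0}\frac{\hat\sigma(\lambda)^n}{(\lambda+\kappa\varphi(k))^{n+1}},$$
again with equality at $k=0$.

For $k=0$ and $\lambda>\lambda_1$ the left-hand side is finite, so $\hat\sigma(\lambda)<\lambda$. Monotone convergence gives $\hat\sigma(\lambda_1)\le\lambda_1$, and hence $\hat\sigma(\lambda_1+\varepsilon)\le\lambda_1$. Now sum the series at $\lambda=\lambda_1+\varepsilon$. ∎

**Proposition 8.** *Let $\varepsilon\ge0$ and suppose that*
$$\Theta(\varepsilon):=\frac{bp^2}\rho\oint\frac{dk}{\varphi(k)\,(\varepsilon+\kappa\varphi(k))}<1 .$$
*Then $Z_p(T)\le(1-\Theta(\varepsilon))^{-1}e^{(p\lambda_1+\varepsilon)T}$ for all $T$. In particular, $\Lambda_p\le\varepsilon$.*

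*Proof.* A *past* consists of a time $T_0\ge0$ and $p$ deterministic paths on $[-T_0,0]$. Continue these paths after time $0$ as independent walks. Let $F^+_J$ be the total weight of the chains that start after $-T_0$ and end in $J$. Define
$$U(T)=\sup_{t\le T}\ \sup_{\text{pasts}}\ e^{-(p\lambda_1+\varepsilon)t}\,\mathbb E\,e^{F^+_{(0,t]}} .$$
This is finite by (3).

Call an edge from $(j,s)$ to $(i,t)$ *bad* if $t>0$ and either $j\ne i$ or $s<0$. Up to a null set, a chain ending in $(0,T]$ has no bad edge exactly when it is pure and lies in $[0,T]$. Let $A(t)\,dt$ be the weight of the chains in $[-T_0,T]$ whose first bad edge ends in $dt$. Then
$$F^+_{(0,T]}=F^0_{[0,T]}+\int_0^TA,\qquad F^0_{[0,T]}+\int_t^TA\le F^0_{[0,t]}+F^+_{(t,T]} .$$
By (3), for almost every $t$,
$$A(t)\le\bar A(t):=b\sum_{i,j}\int_{-T_0}^t\mathbf 1_{\{j\ne i\text{ or }s<0\}}\,q_{\rho(t-s)}(X_i(t)-X_j(s))\,ds .$$
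The identity $e^{\int_0^TA}=1+\int_0^TA(t)\,e^{\int_t^TA}\,dt$ now gives the pathwise inequality
$$e^{F^+_{(0,T]}}\le e^{F^0_{[0,T]}}+\int_0^Te^{F^0_{[0,t]}}\,\bar A(t)\,e^{F^+_{(t,T]}}\,dt. \tag{12}$$

The paths up to time $t$ form a new past. So, given these paths, the last factor in (12) has mean at most $U(T)e^{(p\lambda_1+\varepsilon)(T-t)}$.

In each term of $\bar A(t)$, the position $X_j(s)$ is either deterministic or belongs to a walk other than $X_i$. Integrate first over $X_i$, using that for every $y$,
$$e^{-\lambda_1t}\,\mathbb E\big[e^{F_{[0,t]}(X_i)}q_r(X_i(t)-y)\big]\le\oint e^{-r\varphi(k)}|\hat z_t(k)|\,dk .$$
Bound the other walks by (5), and integrate over $s$. This gives
$$e^{-p\lambda_1t}\,\mathbb E\big[e^{F^0_{[0,t]}}\bar A(t)\big]\le\frac{bp^2}\rho\oint\frac{|\hat z_t(k)|}{\varphi(k)}\,dk .$$
Take expectations in (12), for every horizon up to $T$, and apply (5) and Lemma 7. We obtain $U(T)\le1+\Theta(\varepsilon)U(T)$. The claim follows by taking $T_0=0$ and starting all walks at $0$. ∎

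**End of the proof of Theorem 1(c).** For $d\ge5$ we have $\Theta(0)=bp^2G^*/(\rho\kappa)$. If $\kappa>bp^2G^*/\rho$, then Proposition 8 and (5) give
$$\frac{\langle u(0,T)^p\rangle}{\langle u(0,T)\rangle^p}=\frac{Z_p(T)}{Z_1(T)^p}\le\frac{K^p}{1-\Theta(0)} .$$
In particular $\Lambda_p=0$ for these $\kappa$, so $\kappa_p\le bp^2G^*/\rho$. ∎

**End of the proof of Theorem 2.** For $d=4$, the bound $\varphi(k)\ge4|k|^2/\pi^2$ gives $\Theta(\varepsilon)\le C\kappa^{-1}\log(2+\kappa/\varepsilon)$, with $C$ independent of $\kappa$ and $\varepsilon$. Take $\varepsilon=e^{-c\kappa}$ with $0<c<1/C$. Then $\Theta(\varepsilon)<1$ for large $\kappa$, so $\Lambda_p\le e^{-c\kappa}$. ∎

## 6. The thresholds are distinct

We now prove Theorem 1(d). Let $d\ge5$ and $\alpha_{p+1}<1$. Take $\kappa\in[\kappa_p/2,\kappa_p)$, so that $\Lambda_p>0$. We will bound $\Lambda_{p+1}$ below, uniformly in this range. The constants $C,L,\delta$ below do not depend on $\kappa$ in this range, or on $T$.

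**Step 1: transfer kernels.** For $1\le n\le p+1$, define a kernel on $\ell^2((\mathbb Z^d)^n)$ by
$$S^{(n)}_t(x,y)=e^{-n\lambda_1t}\,\mathbb E_x\big[e^{F_{[0,t]}};X(t)=y\big],$$
and write $S_t=S_t^{(p)}$. These kernels are symmetric, because $F_{[0,t]}$ is invariant under time reversal. By superadditivity and (4), we have entrywise
$$S^{(n)}_sS^{(n)}_t\le S^{(n)}_{s+t},\qquad S_{s+t}\le KS_sS_t .$$
We claim that
$$\|S^{(n)}_t\|\le e^{\Lambda_nt},\qquad\|S_t\|\ge K^{-1}e^{\Lambda_pt}. \tag{13}$$

By (8) and Schur's test, $\|S_t^{(n)}\|\le e^{\Lambda_nt+o(t)}$. Iterating $\|S_t^{(n)}\|^2\le\|S^{(n)}_{2t}\|$ gives the first bound.

For the second, note that $F_{[0,t]}\le Ct$. So paths with $|X(t)|>t^2$ contribute $o(1)$ to $Z_p(t)$. Cauchy–Schwarz over the remaining endpoints gives $\|S_t\|\ge e^{\Lambda_pt-o(t)}$. Since $K\|S_t\|$ is submultiplicative, the second bound follows.

**Step 2: a heat kernel bound.** By (4), for $t_1,\dots,t_d\in[0,t/d]$,
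$$z_t\le K^d\,z_{t_1}*\dots*z_{t_d}*z_{t-t_1-\dots-t_d}.$$
Bound the convolution by Fourier inversion and average over the $t_j$. Lemma 7 and $|\hat z|\le1$ give
$$\|z_t\|_\infty\le K^d\oint\min\Big\{1,\frac d{\kappa t\varphi(k)}\Big\}^d\,dk\le C(1+t)^{-d/2}. \tag{14}$$

**Step 3: the $p$ walks interact at a rate bounded below.** Use (12) with $T_0=0$, so that
$$\bar A(t)=b\sum_{i\ne j}\int_0^tq_{\rho(t-s)}(X_i(t)-X_j(s))\,ds .$$
Since $F^+_{(t,T]}\le F_{[t,T]}+\log K$, we get entrywise
$$S_T\le S^0_T+K\int_0^TB_vS_{T-v}\,dv, \tag{15}$$
where
$$S^0_t(x,y)=\prod_iz_t(y_i-x_i),\qquad B_v(x,y)=e^{-p\lambda_1v}\,\mathbb E_x\big[e^{F^0_{[0,v]}}\bar A(v);X(v)=y\big].$$
The row and column sums of $S^0_t$ are at most $1$.

Consider the part of $B_v/b$ indexed by $(i,j,s)$. Integrating first over $X_i$ shows that its row sums are at most $\|z_v\|_\infty$. Its entries are at most $q_{\rho(v-s)}(0)S^0_v(x,y)$, so its column sums are at most $q_{\rho(v-s)}(0)$. Schur's test and (14) give
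$$\|B_v\|\le bp^2\,\|z_v\|_\infty^{1/2}\int_0^\infty q_{\rho s}(0)^{1/2}\,ds\le C(1+v)^{-d/4}.$$
Because $d\ge5$, the integral over $s$ is finite and the last bound is integrable in $v$. Fix $L>0$ with $2K^3\int_L^\infty\|B_v\|\,dv\le1/4$.

By (13), for each $T$ there is a unit vector $f\ge0$ with
$$M:=(f,S_Tf)\ge\frac{e^{\Lambda_pT}}{2K}.$$
Let $\mathbb P^f$ be the probability measure on paths with density $M^{-1}e^{-p\lambda_1T}f(X(0))\,e^F f(X(T))$ with respect to $\sum_x\mathbb P_x$. For $t\le T/2$, (13) and (15) give
$$M\le K(f,S_tS_{T-t}f)\le Ke^{\Lambda_pT/2}+K^2\int_0^{T-t}(f,S_tB_vS_{T-t-v}f)\,dv .$$
Since $\Lambda_p>0$, the first term is at most $M/4$ once $T\ge2L$ is large enough, depending on $\kappa$. The range $v>L$ contributes at most $M/4$, by the choice of $L$. Superadditivity of $F$ gives
$$(f,S_tB_vS_{T-t-v}f)\le M\,\mathbb E^f\bar A(t+v).$$
Hence $\int_t^{t+L}\mathbb E^f\bar A(v)\,dv\ge1/(2K^2)$. Summing over the multiples $t$ of $L$ in $[0,T/2]$,
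$$b\sum_{i<j}\mathbb E^fI(X_i,X_j)=\int_0^T\mathbb E^f\bar A(v)\,dv\ge\frac T{4K^2L}.$$
After permuting the coordinates of $f$, we therefore have, with $\delta=(4K^2Lbp^2)^{-1}$,
$$\mathbb E^fI(X_1,X_p)\ge\delta T. \tag{16}$$

**Step 4: duplicating one walk.** Write $X=(X',X_p)$. Under $\mathbb P^f$, let $Y,Y'$ be conditionally independent copies of $X_p$ given $X'$, and put
$$J(X')=\mathbb E^f[I(Y,Y')\mid X'] .$$
The kernel $q_{\rho|t-s|}(x-y)=\oint e^{-\rho\varphi(k)|t-s|}e^{ik\cdot(x-y)}dk$ is positive semidefinite on $\mathbb Z^d\times\mathbb R$. Apply Cauchy–Schwarz for this kernel to the space-time occupation measure of $X_1$ and the conditional mean of that of $X_p$. This gives
$$\mathbb E^f[I(X_1,X_p)\mid X']^2\le I(X_1,X_1)\,J(X')\le\frac{2GT}\rho\,J(X').$$
By (16),
$$\mathbb E^fJ\ge\frac{\rho\delta^2}{2G}\,T. \tag{17}$$

Define unit vectors for $p-1$ and $p+1$ walks by
$$f^-(x')=\Big(\sum_yf(x',y)^2\Big)^{1/2},\qquad f^+(x',y,y')=\frac{f(x',y)f(x',y')}{f^-(x')},$$
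with the convention $0/0=0$. Put
$$\mathcal N(dX')=e^{-(p-1)\lambda_1T}e^{F(X')}\sum_{x'}\mathbb P_{x'}(dX'),\qquad\chi(X')=f^-(X'(0))\,f^-(X'(T)),$$
$$h(X')=e^{-\lambda_1T}\sum_y\mathbb E_y\Big[f(X'(0),y)\,f(X'(T),X_p(T))\,e^{F(X',X_p)-F(X')}\Big],$$
where the last expectation is over $X_p$ only.

Under $\mathbb P^f$, the law of $X'$ is $M^{-1}h\,d\mathcal N$. Also $h=0$ wherever $\chi=0$. By definition,
$$(f^-,S_T^{(p-1)}f^-)=\int\chi\,d\mathcal N .$$
By (6) and Jensen's inequality conditionally on $X'$,
$$(f^+,S_T^{(p+1)}f^+)\ge\int\frac{h^2}\chi\,e^{gJ}\,d\mathcal N .$$
Multiply these two relations. Then (13), Cauchy–Schwarz and Jensen's inequality give
$$e^{(\Lambda_{p+1}+\Lambda_{p-1})T}\ge\Big(\int h\,e^{gJ/2}\,d\mathcal N\Big)^2\ge M^2\,e^{g\,\mathbb E^fJ}.$$
Insert (17) and the lower bound on $M$, and let $T\to\infty$. We obtain
$$\Lambda_{p+1}+\Lambda_{p-1}-2\Lambda_p\ge\frac{g\rho\delta^2}{2G}.$$

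Since $0\le\Lambda_{p-1}\le\Lambda_p$, it follows that $\Lambda_{p+1}(\kappa)\ge g\rho\delta^2/(2G)$ for all $\kappa\in[\kappa_p/2,\kappa_p)$. By continuity, $\Lambda_{p+1}(\kappa_p)>0$. Theorem 1(a) now gives $\kappa_{p+1}>\kappa_p$. ∎

## References

- [BMSV] R. Bazaes, C. Mukherjee, M. Sellke, S. R. S. Varadhan, *Effective mass of the Fröhlich polaron and the Landau–Pekar–Spohn conjecture*, arXiv:2307.13058.
- [BP] V. Betz, S. Polzer, *Effective mass of the polaron: a lower bound*, arXiv:2201.06445.
- [CM] R. Carmona, S. Molchanov, *Parabolic Anderson problem and intermittency*, Mem. Amer. Math. Soc. 108 (1994), no. 518.
- [EL] D. van Engelenburg, M. Lis, *On the duality between height functions and continuous spin models*, arXiv:2303.08596.
- [GH] J. Gärtner, F. den Hollander, *Intermittency in a catalytic random medium*, Ann. Probab. 34 (2006), 2219–2287; arXiv:math/0406266.
- [GHM1] J. Gärtner, F. den Hollander, G. Maillard, *Intermittency on catalysts*, arXiv:0706.1171.
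- [GHM2] J. Gärtner, F. den Hollander, G. Maillard, *Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment*, arXiv:1011.0541.
- [Gi] J. Ginibre, *General formulation of Griffiths' inequalities*, Comm. Math. Phys. 16 (1970), 310–328.
- [GK] H.-O. Georgii, T. Küneth, *Stochastic comparison of point random fields*, J. Appl. Probab. 34 (1997), 868–881.
- [GrH] A. Greven, F. den Hollander, *Phase transitions for the long-time behavior of interacting diffusions*, Ann. Probab. 35 (2007), 1250–1306.
- [MV] C. Mukherjee, S. R. S. Varadhan, *Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times*, Comm. Pure Appl. Math. 73 (2020), 350–383.
- [Po] S. Polzer, *Renewal approach for the energy–momentum relation of the Fröhlich polaron*, arXiv:2206.14425.
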